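# The left tail of the largest real Ginibre eigenvalue by cutting loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of FitzGerald, Tribe and Zaboronski on the left tail of the largest real eigenvalue in the real Ginibre ensemble, including the constant term. The distribution function equals its asymptotic form times $\frac12\det(1+B)$, where $B$ is a Markov kernel that almost forgets its starting point in one step. This also improves the error from $o(L^{-1+\mu})$ to $O(e^{-\sqrt{2\pi}L})$.

## 1. Introduction

Let $\sqrt N+\lambda_{\max}$ be the largest real eigenvalue of an $N\times N$ matrix with independent $N(0,1)$ entries. Put
$$F(L)=\lim_{N\to\infty}\mathbb P(\lambda_{\max}<-L),$$
and
$$\kappa=\frac{\zeta(3/2)}{2\sqrt{2\pi}},\qquad a_j=\sum_{k=1}^{j-1}\frac1{\sqrt{k(j-k)}},\qquad C_e=\frac12\log2+\frac1{4\pi}\sum_{j\ge1}\frac{a_j-\pi}{j}.$$
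The number $a_j$ is a Riemann sum for $\int_0^1(x(1-x))^{-1/2}dx=\pi$. The integrand is monotone on each half of the interval, so $a_j=\pi+O(j^{-1/2})$ and the series converges absolutely.

**Theorem.** *For $L\ge0$, let $B$ be the Markov kernel on $(-\infty,0)$ defined in Section 2. Then*
$$F(L)=e^{-\kappa L+C_e}\cdot\tfrac12\det(1+B).\tag{1}$$
*Moreover, as $L\to\infty$,*
$$\log F(L)=-\kappa L+C_e+O\big(e^{-\sqrt{2\pi}\,L}\big).\tag{2}$$

The rightmost particle at time $t$ among annihilating Brownian motions started from every point of $\mathbb R_-$, divided by $\sqrt{4t}$, has the limiting law of $\lambda_{\max}$ (see [6, 13]). So (2) applies to it too.

### Previous results

Rider and Sinclair [14] found a Fredholm formula for $F$. Poplavskyi, Tribe and Zaboronski [13] corrected it and proved (2) with error $O(1)$. FitzGerald, Tribe and Zaboronski [6] found $C_e$ and proved (2) with error $o(L^{-1+\mu})$ for every $\mu>0$.

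The proof in [6] writes $F^2$ as a determinant times a gambler's ruin probability. The two factors contribute terms of order $\log L$ to $\log F$, and these cancel. Extracting the constant requires:

- a sharp ruin estimate;
- a split of the trace series at $n=L^{2-\epsilon}$;
- a Brownian approximation with error bounds;
- the joint law of the maximum and minimum of a Brownian bridge;
- identities linking theta functions to Euler's constant.

The same authors extended the method to general step densities, with error $o(1)$, in [7]. There they suggest that a streamlined proof without the logarithms should exist.

Baik and Bothner [1] rewrote $F$ as a single determinant. In [2] they computed the constant for the thinned process by nonlinear steepest descent, noting that the unthinned case would need further analysis. Riemann–Hilbert methods for related classes of determinants and Pfaffians are developed in [4].

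### What is new

To my knowledge, the identity (1), the exponential error in (2), and the proof below are new. The proof uses none of the five ingredients listed above and no Riemann–Hilbert or Wiener–Hopf analysis. No term $\log L$ appears. It consists of two exact computations with loops (Lemmas 1 and 2) and one estimate (Lemma 3). The only input from random matrix theory is the Rider–Sinclair formula, which is also the starting point of [6].

Several ideas are borrowed. Reading traces as random walk loops, and the formula for the mean maximum of a bridge, come from Kac [8], with an argument of Dyson and Hunt. Cutting loops at successive crossings is standard for loop measures [9, 10]. Identity (1) is in the spirit of the Geronimo–Case–Borodin–Okounkov formula [3]. Lemma 3 is a form of the renewal theorem with exponential rate (compare [11, 15]). We prove everything we need from these sources.

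## 2. Setup

**Determinants.** Call a kernel $A$ on a half-line *dominated* if $|A(x,y)|\le w(y)$ for some integrable $w$. By Hadamard's inequality, the Fredholm series
$$\det(1+zA)=\sum_{n\ge0}\frac{z^n}{n!}\int\det[A(x_i,x_j)]_{i,j=1}^n\,dx$$
is entire in $z$. It is also continuous under pointwise convergence of kernels with a common $w$. Write $\operatorname{tr}A^m=\int A(x_1,x_2)\cdots A(x_m,x_1)\,dx$. The usual expansion
$$\det(1+zA)=\exp\sum_{m\ge1}\frac{(-1)^{m-1}}{m}z^m\operatorname{tr}A^m\tag{3}$$
holds for small $z$, and hence whenever the series converges absolutely.

**The starting formula.** Let $g(x)=\pi^{-1/2}e^{-x^2}$, so that $\varphi=g*g$ is the standard normal density. Fix $L\ge0$ and put
$$K(x,y)=g(x+y-L),\qquad x,y\in\mathbb R.$$
Let $H$ be the restriction of $K$ to $[0,\infty)$. The Rider–Sinclair formula, in the form given in [1] and after a linear change of variables, is
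$$F(L)=\det(1-H).\tag{4}$$
The Appendix gives the short passage from the original form to (4).

The kernel $H$ is dominated by $w(y)=\sup_{x\ge0}K(x,y)$. Since $\int H(x,y)\,dy\le1$, the same $w$ dominates every $H^n$. So $\operatorname{tr}H^n$ is bounded in $n$.

**The kernel $B$.** The kernel $K$ is the transition density of the Markov chain
$$X_{i+1}=L-X_i+\xi_{i+1},$$
where the $\xi_i$ are independent with density $g$. Start it at $X_0=x<0$, and let $\tau$ be the first *odd* time at which it is negative. The subsequence $X_1,X_3,X_5,\dots$ is a random walk with $N(0,1)$ steps, so $\tau<\infty$ almost surely.

For odd $\ell$ and $y<0$, the density of $X_\tau$ on the event $\{\tau=\ell\}$ is
$$b_\ell(x,y)=\int K(x,x_1)K(x_1,x_2)\cdots K(x_{\ell-1},y)\,\mathbf 1\{x_1,x_3,\dots,x_{\ell-2}\ge0\}\,dx_1\cdots dx_{\ell-1}.$$
For $0<s\le1$ set
$$B_s=\sum_{\ell\text{ odd}}s^\ell b_\ell,\qquad B=B_1.$$
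Thus $B(x,\cdot)$ is the probability density of $X_\tau$.

**Loops.** A *loop of length $n$* is an $n$-periodic real sequence $(x_i)_{i\in\mathbb Z}$. Give these loops the shift-invariant measure
$$\mu_n(dx)=\prod_{i=0}^{n-1}K(x_i,x_{i+1})\,dx_i.$$
Call $i$ a *negative time* if $x_i<0$. Then $\operatorname{tr}H^n$ is the mass of the loops with no negative time.

A negative time is a *switch* if the preceding negative time has the opposite parity. Let $M$ be the number of switches in $\{0,\dots,n-1\}$. The gaps between consecutive negative times add up to $n$ over one period, and $M$ counts the odd gaps. Therefore
$$M\equiv n\pmod 2\quad\text{for every loop that has a negative time.}\tag{5}$$

## 3. Three lemmas

**Lemma 1.** *We have $\operatorname{tr}H^n=t_n+(-1)^n\mu_n(M\ge1)$, where*
$$t_n=\frac12\quad(n\text{ odd}),\qquad t_{2j}=\frac{L}{\sqrt{2\pi j}}-\frac{a_j}{2\pi}.$$

*Proof.* Let $n$ be odd. The linear map $(x_i)\mapsto(x_i+x_{i+1})$, with indices modulo $n$, has determinant $2$. So $\mu_n$ has total mass $\frac12$. By (5), a loop has a negative time exactly when $M\ge1$. This proves the odd case.

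Let $n=2j$. Write $x_i=y+S_i$ for even $i$ and $L-x_i=y+S_i$ for odd $i$, with $S_0=0$. Then $K(x_i,x_{i+1})=g(S_{i+1}-S_i)$. Hence $\mu_n$ becomes $(2\pi j)^{-1/2}\,dy$ times the law of a random walk bridge $S$ of length $2j$ with step density $g$. Put
$$\alpha=-\min_{i\text{ even}}S_i,\qquad \beta=L-\max_{i\text{ odd}}S_i.$$
There is an even negative time iff $y<\alpha$, and an odd one iff $y>\beta$. We have $M\ge1$ iff both occur. Integrating over $y$ gives
$$\operatorname{tr}H^{n}-\mu_{n}(M\ge1)=\frac{\mathbb E(\beta-\alpha)_+-\mathbb E(\alpha-\beta)_+}{\sqrt{2\pi j}}=\frac{\mathbb E\beta-\mathbb E\alpha}{\sqrt{2\pi j}}.\tag{6}$$

Let $W$ be a bridge of length $j$ with $N(0,1)$ steps, and let $W_k^*=\max_{0\le i\le k}W_i$. Both $(-S_{2k})_k$ and $(S_{2k+1}-S_1)_k$ have the law of $W$, and $\mathbb ES_1=0$. So
$$\mathbb E\beta-\mathbb E\alpha=L-2\,\mathbb EW^*_{j-1}.$$

We compute this mean as in [8]. If $W_k\le0$, then $W_k^*=W_{k-1}^*$. If $W_k>0$, then $W_k^*=W_1+\max_{1\le i\le k}(W_i-W_1)$. Rotating the first $k$ steps preserves the law of $W$ and the value of $W_k$, and turns this last maximum into $W^*_{k-1}$. Hence
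$$\mathbb E(W_k^*-W_{k-1}^*)=\mathbb E[W_1;W_k>0]=\frac{\mathbb E(W_k)_+}{k}=\frac1k\sqrt{\frac{k(j-k)}{2\pi j}},$$
because the steps are exchangeable and $W_k\sim N(0,k(j-k)/j)$. Summing over $k$ and pairing $k$ with $j-k$ gives $2\,\mathbb EW^*_{j-1}=ja_j/\sqrt{2\pi j}$. So (6) equals $t_{2j}$. ∎

**Lemma 2.** *For $m\ge1$ and $0<s<1$,*
$$\sum_{n\ge1}\frac{s^n}{n}\,\mu_n(M=m)=\frac1m\operatorname{tr}B_s^m.$$

*Proof.* By shift invariance,
$$m\,\mu_n(M=m)=n\,\mu_n(M=m,\ 0\text{ is a switch}).$$
The first switch after a negative time $i$ is the first later negative time of parity opposite to $i$. So a loop with $M=m$ and a switch at $0$ is exactly a closed concatenation of $m$ paths, each of which starts at a negative point and runs until its own time $\tau$. Integrating, and summing over the $m$ lengths, gives
$$\sum_n s^n\mu_n(M=m,\ 0\text{ is a switch})=\operatorname{tr}B_s^m.\qquad∎$$

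From now on $c=\sqrt{2\pi}$, and $C$ denotes absolute constants.

**Lemma 3.** *For all $x,x',y<0$,*
$$|B(x,y)-B(x',y)|\le Ce^{-cL}e^{cy}.$$

*Proof.* Let $Z$ be a random walk with $N(0,1)$ steps, and let $f$ be bounded and measurable on $(-\infty,0)$. Let $h(u)$ be the mean of $f$ at the first negative term of $Z_0,Z_1,\dots$, given $Z_0=u$. Since $X_1=L-x+\xi_1$,
$$Bf(x)=(g*h)(L-x).$$

Conditioning on the first step shows that $h-\varphi*h$ vanishes on $[0,\infty)$ and equals $f-Rf$ on $(-\infty,0)$. Here $R(y,\cdot)$ is the density of the first negative term of $Z_1,Z_2,\dots$, given $Z_0=y<0$. Reversing paths shows that $R$ is symmetric. Also, that first negative term is at most $Z_1$. Therefore
$$\int_{-\infty}^0e^{cz}R(z,y)\,dz=\int_{-\infty}^0R(y,z)e^{cz}\,dz\le\mathbb E_y e^{cZ_1}=e^{\pi}e^{cy}.\tag{7}$$

Define a function $q$ by its Fourier transform
$$\hat q(\theta)=\frac{-\theta^2e^{-\theta^2/4}}{1-e^{-\theta^2/2}},\qquad\text{so that}\qquad q-\varphi*q=g''.$$
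The function $\hat q$ is regular at $0$ and has Gaussian decay at both ends of every horizontal strip. Its only singularities are simple poles at $c\sqrt m\,(\pm1\pm i)$, $m\ge1$. Moving the inversion contour just past the nearest poles gives $|q(u)|\le Ce^{-c|u|}$.

Now $(g*h)''=q*(h-\varphi*h)$. So for $u\ge0$, by (7),
$$|(g*h)''(u)|\le Ce^{-cu}\int_{-\infty}^0e^{cz}\big(|f|+R|f|\big)(z)\,dz\le Ce^{-cu}\int_{-\infty}^0e^{cy}|f(y)|\,dy.$$
In particular $(g*h)'$ has a limit at $+\infty$. This limit is $0$ because $g*h$ is bounded. Integrating twice, we obtain
$$|Bf(x)-Bf(x')|\le Ce^{-cL}\int_{-\infty}^0e^{cy}|f(y)|\,dy.$$
Since $f$ is arbitrary, the lemma holds for almost every $y$.

It then holds for every $y$, because $B(x,\cdot)$ is continuous. Indeed, each $b_\ell(x,\cdot)$ is a mixture of Gaussian densities of fixed variance centred in $[0,\infty)$, so it is continuous and increasing on $(-\infty,0)$. The sum over $\ell$ is finite almost everywhere, so by monotonicity it converges locally uniformly. ∎

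## 4. Proof of the theorem

Put $\Pi(x,y)=B(-1,y)$ and $\Delta=B-\Pi$. By Lemma 3,
$$|\Delta(x,y)|\le Ce^{-cL}e^{cy}.\tag{8}$$
In particular, all the kernels $B_s$ are dominated by $B(-1,y)+Ce^{cy}$.

**The identity.** Let $0<s<1$. The sequences $\operatorname{tr}H^n$ and $t_n$ are bounded, hence so is $\mu_n(M\ge1)$ by Lemma 1. All series below therefore converge absolutely. By Lemma 1, the parity rule (5) and Lemma 2,
$$-\sum_{n\ge1}\frac{s^n}{n}\operatorname{tr}H^n=-\sum_{n\ge1}\frac{s^n}{n}t_n+\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\operatorname{tr}B_s^m.$$
Split off $\frac12(-1)^{n-1}$ from each $t_n$. These pieces contribute $-\frac12\log(1+s)$. What remains of $t_n$ is $0$ for odd $n$, and $L/\sqrt{2\pi j}-(a_j-\pi)/(2\pi)$ for $n=2j$. So by (3),
$$\det(1-sH)=\frac{\det(1+B_s)}{\sqrt{1+s}}\exp\left(-\frac{L}{2\sqrt{2\pi}}\sum_{j\ge1}\frac{s^{2j}}{j^{3/2}}+\frac1{4\pi}\sum_{j\ge1}\frac{a_j-\pi}{j}s^{2j}\right).$$
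Let $s\uparrow1$ with $L$ fixed. Then $B_s\to B$ pointwise with a common majorant, and both series converge absolutely at $s=1$. Using (4) and $2^{-1/2}=\frac12e^{\frac12\log2}$, we obtain (1).

**The asymptotics.** Both $B$ and $\Pi$ are Markov kernels, so $\int\Delta(x,y)\,dy=0$. Hence $\Delta\Pi=0$. Every cyclic word in $\Pi$ and $\Delta$ that uses both letters contains $\Delta\Pi$, so
$$\operatorname{tr}B^m=\operatorname{tr}\Pi^m+\operatorname{tr}\Delta^m=1+\operatorname{tr}\Delta^m.$$
By (3), $\det(1+zB)=(1+z)\det(1+z\Delta)$ for small $z$, and therefore for all $z$. Thus
$$\tfrac12\det(1+B)=\det(1+\Delta).$$
By (8), $|\operatorname{tr}\Delta^m|\le(Ce^{-cL})^m$. For large $L$, (3) now gives $\log\det(1+\Delta)=O(e^{-cL})$. Together with (1), this proves (2). ∎

## Appendix. From the Rider–Sinclair formula to (4)

Formula (4) is Theorem 1.11 of [1], an analogue of the Ferrari–Spohn formula [5]. We derive it here to show that it is only an algebraic rewriting of the input used in [6].

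Let $G(x)=\int_{-\infty}^xg$, and let $T$ be the operator on $L^2(-L,\infty)$ with kernel $\int_0^\infty g(x+u)g(y+u)\,du$. The result of [14], as corrected in [13], states that $1-T$ is invertible and
$$F(L)^2=\det(1-T)\left(1-\int_{-L}^\infty G(x)\,\big((1-T)^{-1}g\big)(x)\,dx\right).$$

Translate $(-L,\infty)$ to $(0,\infty)$. Then $T$ becomes $H^2$, $g$ becomes $g_L=g(\cdot-L)$, and $G$ becomes $\mathbf 1-H\mathbf 1$, where $\mathbf 1$ is the constant function. Write $u\otimes v$ for the kernel $u(x)v(y)$. Let $H'$ have kernel $g'(x+y-L)$, and let $Vf(x)=\int_x^\infty f$.

We work on $L^2((0,\infty),e^xdx)$. The weight does not change any Fredholm series. On this space $V$ and $f\mapsto\int f$ are bounded, and $H$ and $H'$ are trace class, since their kernels are smooth with Gaussian decay. The formula for a rank-one perturbation of a determinant gives
$$F(L)^2=\det\big(1-H^2-g_L\otimes(\mathbf 1-H\mathbf 1)\big)=\det(1+H-g_L\otimes\mathbf 1)\,\det(1-H).$$
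Direct integration gives $H'V=H-g_L\otimes\mathbf 1$ and $VH'=-H$. Since $\det(1+H'V)=\det(1+VH')$ (see [12] for these standard facts), we get $F(L)^2=\det(1-H)^2$.

Finally, $\operatorname{tr}H^n$ is bounded, so (3) shows that $\det(1-sH)>0$ for $0\le s<1$. Hence $\det(1-H)\ge0$, and (4) follows.
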